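\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=red]{hyperref}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\mP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The interval of conical K\"ahler-Einstein angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Sun proved that the cone angles of K\"ahler-Einstein metrics along
a smooth divisor $D\sim_{\mathbb Q}-\lambda K_X$, $\lambda\ge1$, in a Fano
manifold form a relatively open interval. We give a short proof that works
entirely with continuous potentials. The metrics are found as fixed points
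of the inverse Ricci operator. Existence and interpolation come from one
$L^p$ inequality, and openness comes from an invariant set for the
operator. We also prove their theorem that the angles along a conic in
$\cP^2$ fill exactly $(\pi/2,2\pi]$, by a Bochner identity and the
intermediate value theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K\"ahler-Einstein metrics with cone singularities became a basic tool on
Fano manifolds when Donaldson \cite{Do} proposed to reach a smooth metric
by opening up the cone angle. The first question in this approach is which
angles occur.

Throughout, $X$ is a Fano manifold of dimension $n$, and
$D\sim_{\mathbb Q}-\lambda K_X$ is a smooth divisor, with $\lambda>0$. Let
$\beta\in(0,1]$. A \emph{conical K\"ahler metric} of angle $2\pi\beta$ is a
K\"ahler current in $2\pi c_1(X)$ with bounded potential, smooth on
$X\setminus D$, and quasi-isometric to
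$|z_1|^{2\beta-2}|dz_1|^2+\sum_{j\ge2}|dz_j|^2$ in local coordinates with
$D=\{z_1=0\}$. Such a metric $\omega_\beta$ is \emph{K\"ahler-Einstein} if
\begin{equation}\label{KE}
Ric(\omega_\beta)=r\,\omega_\beta+2\pi(1-\beta)\{D\},
\qquad r=1-\lambda(1-\beta).\tag{$*$}
\end{equation}
Let $E(X,D)\subset(0,1]$ be the set of $\beta$ for which one exists. Our
aim is a simpler proof of the following theorem.

\begin{thm}[Li-Sun \cite{LS}]\label{main}
Suppose $\lambda\ge1$. Then $E(X,D)$ is an interval, it is relatively open
in $(0,1]$, and it contains $(0,1-\lambda^{-1}+\epsilon)$, where
$\epsilon>0$ depends only on $X$ and $\lambda$.
\end{thm}

When $\lambda<1$ small angles are obstructed. We also reprove the two main
results of \cite{LS} in this range, adding an equality case to the first.

\begin{thm}\label{obstruction}
If $\beta\in E(X,D)$, then $\beta\ge(\lambda^{-1}-1)/n$. If equality holds,
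then $X\setminus D$ is contractible.
\end{thm}

\begin{thm}[Li-Sun \cite{LS}]\label{conic}
For a smooth conic $D\subset\cP^2$ one has $E(\cP^2,D)=(1/4,1]$.
\end{thm}

Li and Sun obtain Theorem \ref{main} by interpolating energy functionals in
$\beta$, an idea found also by Song-Wang \cite{SW}. Besides Berndtsson's
theorem \cite{Bern}, their proof rests on three substantial results:
properness implies existence \cite{JMR}, the angle can be deformed
\cite{Do}, and properness holds for small angles \cite{Berm}. When
$\lambda=1$ the last one goes through log canonical thresholds and
inversion of adjunction. Openness has since been reproved by continuity
methods \cite{Yao,TZ} and by the conical K\"ahler-Ricci flow \cite{LZ}. The
shortest route we know of in the literature keeps Berman's estimate, and
replaces the other two results by the variational theory of finite energy
potentials \cite{Berm,BBEGZ} and the theorem that existence implies
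coercivity \cite{DR}.

Here all three steps are proved directly. We use no continuity method,
linear theory, Mabuchi energy, finite energy class or inversion of
adjunction, and we do not need that existence implies coercivity. The four
results we quote are stated in Sections \ref{potentials} and \ref{energy}:
H\"ormander's integrability lemma, Ko\l odziej's theorem, the regularity
theorem of Guenancia-P\u aun, and Berndtsson's theorem. The variational
route needs all four as well. None of them produces a K\"ahler-Einstein
metric with $r>0$ or compares two angles.

The strategy is as follows. Solutions are the fixed points of the inverse
Ricci operator, which decreases the Ding energy. This monotonicity is known
from the Ricci iteration of Rubinstein \cite{Ru} and Keller \cite{Ke}; see
\cite[\S6]{BBEGZ} for pairs. It follows that a closed invariant set on
which the operator is compact contains a solution. We find such sets in two
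ways. The first is to put an $L^p$ norm, $p>1$, in place of the $L^1$ norm
in the Moser-Trudinger inequality. The resulting inequality gives
compactness immediately, and the H\"older interpolation of \cite{LS,SW}
applies to it. The second, which gives openness, is to intersect a sublevel
set of the energy with a ball in $C^0(X)$. This is a discrete relative of
the stability argument of \cite{LZ}, and it uses uniqueness in the way Yao
\cite{Yao} does. For small angles the $L^p$ inequality comes from the
maximum principle and Cauchy-Schwarz on tubes around $D$.

Section \ref{existence} contains the whole proof of Theorem \ref{main}.
Theorem \ref{obstruction} is proved in Section \ref{bochner}, and Theorem
\ref{conic} in Section \ref{P2}. These last two proofs use none of the four
quoted results, and no K-stability or degeneration.

\section{Existence theory through the inverse Ricci operator}\label{existence}

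\subsection{Space of continuous potentials}\label{potentials}

Fix a K\"ahler form $\omega\in2\pi c_1(X)$, and put $V=\int_X\omega^n$ and
$\omega_\phi=\omega+\ddb\phi$. Let $\mu$ be the smooth volume form of mass
one with Ricci form $\omega$, and let $\|\cdot\|_p$ be the norm of
$L^p(\mu)$. Let $s$ be a defining section of $D$, measured in a Hermitian
metric of curvature $\lambda\omega$, and set
\[
g=\lambda^{-1}\log|s|^2,\qquad\text{normalized by }\max_Xg=0 .
\]
Thus $\omega_g=2\pi\lambda^{-1}\{D\}$. We work in
\[
\mP=\Big\{\phi\in C^0(X):\ \omega_\phi\ge0,\ \int_X\phi\,\omega^n=0\Big\},
\]
a closed convex subset of $C^0(X)$. By Green's formula
$0\le\sup\phi\le C$ on $\mP$, so $\mP$ is bounded in $L^1$. Constants
denoted by $C$ never depend on $\phi\in\mP$.

We use $r\in(1-\lambda,1]$ as the parameter in place of $\beta$, and
consider the equation
\begin{equation}\label{MA}
\frac{\omega_\phi^n}{V}=\frac{f_r(\phi)\,\mu}{\|f_r(\phi)\|_1},
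\qquad f_r(\phi):=e^{-r\phi-(1-r)g}=e^{-r\phi}|s|^{2\beta-2}.
\end{equation}
Let $S_r$ be the set of its solutions in $\mP$. Taking $-\ddb\log$ of
\eqref{MA} gives \eqref{KE}. Conversely, let $\omega_\phi$ be a conical
K\"ahler metric with $Ric(\omega_\phi)=r\omega_\phi$ on $X\setminus D$. The
logarithm of the ratio of the two sides of \eqref{MA} is bounded and
pluriharmonic on $X\setminus D$, hence constant. Neither side charges $D$,
so \eqref{MA} holds.

\begin{thm}[Ko\l odziej \cite{Ko1,Ko2}; see \cite{Bl} for uniqueness]\label{K}
Let $p>1$, and let $0\le f\in L^p(\mu)$ have integral one. There is a
unique bounded $\omega$-plurisubharmonic $\psi$ with $\omega_\psi^n=Vf\mu$
and $\int_X\psi\,\omega^n=0$. It is H\"older continuous, with exponent and
norm controlled by $(X,\omega)$, $p$ and an upper bound for $\|f\|_p$.
\end{thm}

\begin{thm}[Guenancia-P\u aun {\cite[Theorem A]{GP}}]\label{GP}
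If $0<\beta<1$ and $\phi$ is a bounded solution of \eqref{MA}, then
$\omega_\phi$ is a conical K\"ahler metric of angle $2\pi\beta$.
\end{thm}

So $\beta\in E(X,D)$ implies $S_r\ne\emptyset$, and the converse holds for
$\beta<1$. In the next statement $\bD^n$ is the unit polydisc.

\begin{lem}[H\"ormander {\cite[Theorem 4.4.5]{Ho}}, Tian \cite{Ti}]\label{H}
\ \begin{enumerate}
\item For each $A>0$ there are $\alpha,C>0$ with the following property.
If $v+A|z|^2$ is plurisubharmonic and $v\le A$ on $5n\bD^n$, and
$\sup_{\bD^n}v\ge-A$, then $\int_{\bD^n}e^{-\alpha v}\le C$.
\item There is $\alpha_X>0$, depending only on $X$, such that
$\int_Xe^{-\alpha_X\phi}d\mu\le C$ for all $\omega$-plurisubharmonic $\phi$
with $\sup\phi\ge0$.
\end{enumerate}
\end{lem}

Part (1) is H\"ormander's estimate, rescaled to the ball of radius $4n$
about a point of $\bD^n$ where $v>-A-1$.

\subsection{The Ding energy}\label{energy}

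For $\phi\in\mP$, Aubin's functional and the normalized log-Ding energy are
\[
J(\phi)=-\frac1{(n+1)V}\sum_{j=0}^n\int_X\phi\,\omega_\phi^j\wedge\omega^{n-j},
\qquad F_r(\phi)=rJ(\phi)-\log\|f_r(\phi)\|_1 .
\]
The function $F_r(\phi)$ is continuous in $(r,\phi)$. Integration by parts
gives the two standard inequalities
\begin{gather}
J(\psi)-J(\phi)\le\frac1V\int_X(\phi-\psi)\,\omega_\psi^n,\label{convex}\\
0\le q(\phi):=\frac1V\int_X\sqrt{-1}\partial\phi\wedge\bar\partial\phi
\wedge\omega^{n-1}\le2J(\phi).\label{dirichlet}
\end{gather}

\begin{thm}[Berndtsson \cite{Bern}; see also {\cite[Theorems 4.8, 5.1]{BBEGZ}}]\label{B}
Let $0<r\le1$. Every element of $S_r$ minimizes $F_r$ on $\mP$. If $r<1$
and $\phi,\psi\in S_r$, then $\omega_\psi=\sigma^*\omega_\phi$ for an
automorphism $\sigma$ of $X$ preserving $D$.
\end{thm}

Since $\beta>0$, the function $f_r(\phi)$ lies in $L^p$ for some $p>1$. So
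Theorem \ref{K} defines the \emph{inverse Ricci operator} $T_r:\mP\to\mP$ by
\[
\frac{\omega_{T_r\phi}^n}{V}=\frac{f_r(\phi)\,\mu}{\|f_r(\phi)\|_1}.
\]
Its fixed point set is $S_r$. By Jensen's inequality
$\log\|f_r(\phi)\|_1\ge-r\int_X\phi\,d\mu\ge-C$. Theorem \ref{K} and the
Arzel\`a-Ascoli theorem therefore give:
\begin{equation}\label{compact}
\parbox{0.8\textwidth}{\emph{if $p>1$ and $\|f_r(\phi)\|_p$ is bounded on a
set of pairs $(r,\phi)$, then the corresponding $T_r\phi$ lie in a compact
subset of $\mP$.}}
\end{equation}

\begin{lem}\label{negative}
If $1-\lambda<r\le0$, then $S_r\ne\emptyset$.
\end{lem}
\begin{proof}
Here $f_r(\phi)\le C|s|^{2\beta-2}$ on $\mP$, so $T_r\mP$ is relatively
compact. The graph of $T_r$ is closed, because Monge-Amp\`ere measures pass
to uniform limits. Hence $T_r$ is continuous, and Schauder's fixed point
theorem applies.
\end{proof}

\begin{lem}\label{fixed}
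Let $0<r\le1$.
\begin{enumerate}
\item $F_r(T_r\phi)\le F_r(\phi)$, with equality only if $\phi\in S_r$.
\item If $A\subset\mP$ is closed and nonempty, $T_rA\subset A$, and $T_rA$
is relatively compact, then $A$ meets $S_r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\psi=T_r\phi$. By \eqref{convex} and Jensen's inequality,
\[
rJ(\psi)-rJ(\phi)\le\int_Xr(\phi-\psi)\frac{\omega_\psi^n}V
\le\log\int_Xe^{r(\phi-\psi)}\frac{\omega_\psi^n}V
=\log\frac{\|f_r(\psi)\|_1}{\|f_r(\phi)\|_1}.
\]
Equality forces $\phi-\psi$ to be constant, hence zero.

(2) If $\phi_j$ is a minimizing sequence for $F_r|_A$, then so is
$T_r\phi_j$. A subsequence of the latter converges to a minimizer
$\phi\in A$. As $T_r\phi\in A$, equality holds in (1).
\end{proof}

\subsection{Interpolation and openness}

\begin{defn}
A number $r\in(0,1)$ is \emph{subcritical} if there are $p>1$, $b<r$ and
$C$ such that
\begin{equation}\label{sub}
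\log\|f_r(\phi)\|_p\le bJ(\phi)+C\qquad\text{for all }\phi\in\mP.
\end{equation}
\end{defn}

\begin{prop}\label{three}
Let $\lambda\ge1$, and suppose $r_0$ is subcritical.
\begin{enumerate}
\item $S_{r_0}$ is nonempty and bounded in $C^0(X)$.
\item If $r_0<r_1\le1$ and $S_{r_1}\ne\emptyset$, then every
$r\in(r_0,r_1)$ is subcritical.
\item If $0<r_1<1$ and $S_{r_1}\ne\emptyset$, then $S_r\ne\emptyset$ for
all $r$ near $r_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p,b$ be as in \eqref{sub} for $r_0$.

(1) Since $\|\cdot\|_1\le\|\cdot\|_p$, we have $F_{r_0}\ge(r_0-b)J-C$. So
$J$ is bounded on the closed $T_{r_0}$-invariant set
$A=\{F_{r_0}\le F_{r_0}(0)\}$. By \eqref{sub} and \eqref{compact},
$T_{r_0}A$ is relatively compact, and Lemma \ref{fixed} gives a solution.
By Theorem \ref{B} all solutions lie in $A$, and hence in $T_{r_0}A$.

(2) Theorem \ref{B} gives $\log\|f_{r_1}(\phi)\|_1\le r_1J(\phi)+C$. Write
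$r=\theta r_0+(1-\theta)r_1$, so that
$f_r=f_{r_0}^\theta f_{r_1}^{1-\theta}$, and define $\tilde p>1$ by
$1/\tilde p=\theta/p+1-\theta$. By H\"older's inequality
\[
\log\|f_r(\phi)\|_{\tilde p}\le\big(\theta b+(1-\theta)r_1\big)J(\phi)+C,
\]
and the coefficient of $J$ is less than $r$.

(3) We first show that $S_{r_1}$ is bounded; as in \cite{Berm}, the
automorphisms are controlled at the other angle. Fix $\phi_0\in S_{r_0}$
and $\phi_1\in S_{r_1}$. Given $\psi_1\in S_{r_1}$, write
$\omega_{\psi_1}=\sigma^*\omega_{\phi_1}$ as in Theorem \ref{B}. Since
$\sigma$ preserves $D$, we have $\sigma^*\omega_{\phi_0}=\omega_{\psi_0}$
with $\psi_0\in S_{r_0}$. The function $\psi_1-\psi_0$ has mean zero and
differs from $(\phi_1-\phi_0)\circ\sigma$ by a constant. So by (1),
\[
\|\psi_1\|_\infty\le\|\psi_0\|_\infty+\operatorname{osc}(\phi_1-\phi_0)<R
\]
with $R$ independent of $\psi_1$. Now consider the closed sets
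\[
A_r=\{\phi\in\mP:\ \|\phi\|_\infty\le R,\ F_r(\phi)\le F_r(\phi_1)\}\ni\phi_1 .
\]
For $r$ near $r_1$, all the sets $T_rA_r$ lie in one compact set, by
\eqref{compact}. By Lemma \ref{fixed} it suffices to show that
$T_rA_r\subset A_r$ for $r$ near $r_1$.

If this fails, there are $\rho_j\to r_1$ and
$\chi_j\in T_{\rho_j}A_{\rho_j}\setminus A_{\rho_j}$. Lemma \ref{fixed}(1)
gives $F_{\rho_j}(\chi_j)\le F_{\rho_j}(\phi_1)$, so $\|\chi_j\|_\infty>R$.
A subsequence converges to some $\chi\in\mP$ with $\|\chi\|_\infty\ge R$
and $F_{r_1}(\chi)\le F_{r_1}(\phi_1)=\min F_{r_1}$. Then $\chi\in S_{r_1}$
by Lemma \ref{fixed}(1), contrary to the choice of $R$.
\end{proof}

\subsection{Tubes around the divisor and small cone angles}

\begin{prop}\label{small}
Suppose that $\lambda>1$, or that $\lambda=1$ and $n\ge2$. Then there is
$\delta>0$ such that every $r\in(0,\delta)$ is subcritical.
\end{prop}

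For $\lambda>1$ this is immediate. By H\"older's inequality and Lemma
\ref{H}(2), $\|f_r(\phi)\|_p$ is bounded on $\mP$ as soon as
$p\big(r/\alpha_X+(1-r)/\lambda\big)<1$. So we can take $b=0$ and
$\delta=\min\{1,\alpha_X(1-\lambda^{-1})\}$.

Now let $\lambda=1$ and $n\ge2$. Then $D$ is connected, being ample. For
$t>0$ and $\phi\in\mP$ put
\[
N_t=\{g\le-t\},\qquad m(t)=\max_{N_t}\phi .
\]
The tube $N_t$ has volume comparable to $e^{-t}$. We bound $m(t)$ from
below, and then show that on $N_t$ the function $\phi$ is on average close
to $m(t)$.

\begin{lem}\label{max}
$-m(t)\le(J(\phi)+t)/\sqrt2$.
\end{lem}
\begin{proof}
Let $g_t=\max(g,-t)$. The probability measure
$\nu=V^{-1}\omega_{g_t}\wedge\omega^{n-1}$ is supported in $N_t$, and
$q(g_t)=V^{-1}\int_Xg_t\,\omega^n-\int_Xg_t\,d\nu\le t$. By integration by
parts, Cauchy-Schwarz and \eqref{dirichlet},
\[
-m(t)\le-\int_X\phi\,d\nu=-\frac1V\int_X\phi\,\ddb g_t\wedge\omega^{n-1}
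\le\sqrt{q(\phi)q(g_t)}\le\sqrt{2tJ(\phi)}.
\]
The last quantity is at most $(J(\phi)+t)/\sqrt2$.
\end{proof}

\begin{lem}\label{tube}
There are $\alpha,C,t_0>0$ such that for all $\phi\in\mP$ and $t\ge t_0$,
\[
\int_{N_t}e^{-\alpha(\phi-m(t))}d\mu\le Ce^{-t}.
\]
\end{lem}
\begin{proof}
Put $\psi=\phi-m(t)$. The function $\psi-g$ is plurisubharmonic on
$X\setminus D$ and is at most $t$ on $\{g=-t\}$. The maximum principle on
$\{g>-t\}$, together with $\psi\le0$ on $N_t$, gives
\begin{equation}\label{upper}
\psi\le\max(g+t,0)\qquad\text{on }X.
\end{equation}

Cover $D$ by finitely many coordinate polydiscs $B_i\cong\bD^n$, whose
coordinates extend past the closure of $5n\bD^n$, with $D=\{z_1=0\}$ there.
In these charts $e^g$ is comparable to $|z_1|^2$. So for a fixed large $L$,
the set $B_i(t)=B_i\cap\{|z_1|<Le^{-t/2}\}$ contains $B_i\cap N_t$. Take
$t$ so large that these sets cover $N_t$ and $Le^{-t/2}\le1$. On $5n\bD^n$
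the function
\[
v(z)=\psi(Le^{-t/2}z_1,z_2,\dots,z_n)
\]
satisfies $\ddb v\ge-C\ddb|z|^2$ and, by \eqref{upper}, $v\le C$, uniformly
in $t$. Thus Lemma \ref{H}(1) gives, for each $A\ge0$, constants
$\alpha_A,C_A>0$ independent of $\phi$ and $t$ such that
\begin{equation}\label{step}
\sup_{B_i(t)}\psi\ge-A\quad\Longrightarrow\quad
\int_{B_i(t)}e^{-\alpha_A\psi}d\mu\le C_Ae^{-t}.
\end{equation}

Suppose $B_i\cap B_j$ meets $D$. Then $B_i(t)\cap B_j(t)$ contains
$B_i\cap B_j\cap N_t$, which has measure at least $ce^{-t}$ for a fixed
$c>0$. So the conclusion of \eqref{step} for $i$ implies
$\sup_{B_j(t)}\psi\ge-\alpha_A^{-1}\log(C_A/c)$, which is the hypothesis
for $j$ with a new $A$. The hypothesis holds with $A=0$ for at least one
$i$, since $\max_{N_t}\psi=0$. As $D$ is connected, we reach every chart in
a bounded number of steps. Since $\psi\le0$ on $N_t$, we may pass to the
smallest of the exponents and add the estimates.
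\end{proof}

\begin{proof}[Proof of Proposition \ref{small} for $\lambda=1$]
Let $\delta=\min\{1,\alpha,\alpha_X\}$ and $0<r<\delta$. Choose $p>1$ with
\[
pr\le\delta,\qquad\gamma:=p\big(1-r+r/\sqrt2\big)<1 .
\]
On $N_t\setminus N_{t+1}$ we have $-g\le t+1$ and $\phi\le m(t)$. So the
two lemmas give, for $t\ge t_0$,
\[
\int_{N_t\setminus N_{t+1}}f_r(\phi)^p\,d\mu
\le Ce^{p(1-r)t-prm(t)-t}\le Ce^{-(1-\gamma)t}\,e^{prJ(\phi)/\sqrt2}.
\]
Sum over $t=t_0,t_0+1,\dots$. The integral over $X\setminus N_{t_0}$ is
bounded by Lemma \ref{H}(2). This proves \eqref{sub} with $b=r/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n=\lambda=1$, then $(X,D)=(\cP^1,\{0,\infty\})$, and the metrics
$\frac2\beta\ddb\log(1+|z|^{2\beta})$ show that $E(X,D)=(0,1]$.

In all other cases, Lemma \ref{negative} and Propositions \ref{small} and
\ref{three}(1) give $S_r\ne\emptyset$ for $1-\lambda<r<\delta$. This is the
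range $0<\beta<1-\lambda^{-1}+\delta/\lambda$. If $S_{r_1}\ne\emptyset$ for
some $r_1>0$, then parts (2) and (1) of Proposition \ref{three} give
$S_r\ne\emptyset$ for all $r\in(0,r_1)$. So $E(X,D)$ is an interval with
left endpoint $0$. By part (3) it has no largest element other than
possibly $1$, so it is relatively open.

For $\lambda>1$ our $\delta$ does not depend on $D$. For $\lambda=1$ this
is arranged in the remark below, which is needed for no other purpose.
\end{proof}

\begin{rem}
Lemma \ref{tube} was applied only on the shells $N_t\setminus N_{t+1}$. We
show that there it improves to an exponent depending only on $X$. Let
$-kK_X$ be very ample and put $d=(-kK_X)^n$. Given $x\in D$, general
sections $\sigma_1,\dots,\sigma_n$ of $-kK_X$ define a morphism
$D\to\cP^{n-1}$ unramified at $x$. Then
\[
\pi_t=e^{-kt/2}(\sigma_1/s^k,\dots,\sigma_n/s^k):X\setminus D\to\C^n
\]
is finite of degree $d$. Near $D$ we have $\log|\pi_t|^2=-k(g+t)+O(1)$ and
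$\pi_t^*(|y|^{-2n}dy)\le Ce^{-g}\mu$, where $dy$ is Lebesgue measure. Near
$x$ these two measures are comparable.

Let $W$ be the sum of $\psi-g-t$ over the fibres of $\pi_t$, with
multiplicities. It is plurisubharmonic, and
$W\le\frac dk\log(1+|y|^2)+C$ by \eqref{upper}. For a fixed large $R$, the
preimage of $\{R<|y|<2R\}$ lies in $N_t\setminus N_{t+C}$. Since
$\int_{N_t}|\psi|\,d\mu\le Ce^{-t}$ by Lemma \ref{tube}, the integral of
$W$ over this annulus is at least $-C$. So we can apply Lemma \ref{H}(2) on
$\cP^n$ to $(n+1)\big(\frac kdW-\log(1+|y|^2)\big)+C$. It bounds the
integral of $e^{-\alpha'W}$ over any fixed ball, where
$\alpha'=(n+1)\alpha_{\cP^n}k/d$.

On the shell, $\pi_t$ is bounded and $W\circ\pi_t\le\psi+C$. Changing
variables, the integral of $e^{-\alpha'\psi}\mu$ over the part of the shell
near $x$ is at most $Ce^{-t}$. Finitely many such neighbourhoods cover $D$,
so $\alpha$ may be replaced by $\alpha'$.
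\end{rem}

\section{Obstruction to existence: a Bochner identity}\label{bochner}

Li and Sun derive the bound in Theorem \ref{obstruction} from slope
stability, and they point out its relation to the Lichnerowicz obstruction
of Gauntlett-Martelli-Sparks-Yau \cite{GMSY}. The argument below is a
pointwise form of that obstruction.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $\omega_\phi$ be a conical K\"ahler-Einstein metric with
$n\beta\le\lambda^{-1}-1$. On $X\setminus D$ the function
$u=\lambda(\phi-g)$ is a smooth exhaustion. The metric
$\eta=\ddb u=\lambda\omega_\phi$ satisfies
$Ric(\eta)=(\lambda^{-1}-1+\beta)\eta$. We take covariant derivatives in a
unitary frame for $\eta$, and write $\Delta h=\sum h_{i\bar i}$ and
$w=\sum|u_i|^2$. Since $u_{i\bar j}=\delta_{ij}$, we have
\[
\Delta u=n,\qquad w_j=u_j+\sum_iu_{ij}u_{\bar i},\qquad
\Delta w=\sum_{i,j}|u_{ij}|^2+n+(\lambda^{-1}-1+\beta)w,
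\]
the last by Bochner's formula. For $H=e^{-\beta u}(w+\beta^{-1})$ this gives
\begin{align}
e^{\beta u}\Delta H
&=\Delta w-2\beta\operatorname{Re}\sum_jw_ju_{\bar j}
+(\beta^2w-n\beta)(w+\beta^{-1})\notag\\
&=\sum_{i,j}|u_{ij}-\beta u_iu_j|^2+(\lambda^{-1}-1-n\beta)\,w\ \ge\ 0.
\label{identity}
\end{align}

We claim that $H$ is bounded. In the flat model cone metric, a point near
$D$ is the centre of a Euclidean ball of radius $c|z_1|^\beta$. On this
ball $\phi$ is bounded, and so is its Euclidean Laplacian, because
$-\omega\le\ddb\phi\le\omega_\phi$. The interior gradient estimate gives
$|\partial\phi|_\eta\le C|z_1|^{-\beta}$. The same bound for
$|\partial g|_\eta$ is read off from the model. Since
$e^{-\beta u}\le C|z_1|^{2\beta}$, the claim follows.

Let $\chi_T=\chi(-g/T)$, where $\chi$ is smooth, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. From
$|\partial g|^2\eta^n\le C|s|^{-2}\mu$ we get
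$\int|\partial\chi_T|^2\eta^n=O(1/T)$. Multiplying $\Delta H\ge0$ by
$\chi_T^2H$ and integrating by parts, we find
\[
\int\chi_T^2|\partial H|^2\eta^n\le4\int H^2|\partial\chi_T|^2\eta^n
\longrightarrow0\qquad(T\to\infty).
\]
So $H$ is constant, and both terms in \eqref{identity} vanish. As
$w\not\equiv0$, we get $n\beta=\lambda^{-1}-1$.

Moreover $u_{ij}=0$ and $u_{i\bar j}=\delta_{ij}$ at each critical point of
$u$. So all critical points are nondegenerate minima, and by Morse theory
the connected manifold $X\setminus D$ is contractible.
\end{proof}

\section{Cone angles along a conic in $\cP^2$}\label{P2}

Let $Q=Z_0^2+Z_1^2+Z_2^2$ and $D=\{Q=0\}$, so that $\lambda=2/3$ and
$r=(1+2\beta)/3$. The affine quadric $M=\{Q=1\}\subset\C^3$ is a connected
unramified double cover of $\cP^2\setminus D$. So $\cP^2\setminus D$ is not
contractible, and Theorem \ref{obstruction} gives
$E(\cP^2,D)\subset(1/4,1]$. The Fubini-Study metric realizes $\beta=1$. It
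remains to construct the metrics for $1/4<\beta<1$.

We use Stenzel's ansatz \cite{St}. The resulting equation appears in other
variables in \cite{GMSY}, and Li \cite{Li} solved it numerically by
shooting. Equations of this type are studied by Biquard-Delcroix \cite{BD}
and Delcroix \cite{De}, where solvability is governed by a barycenter
inequality. Identity \eqref{slope} below is an exact form of that
inequality, and it is enough to make the shooting rigorous.

\subsection{Reduction to an ordinary differential equation}

On $M$ write $x=|Z|^2=\cosh t$ with $t\ge0$, and consider a potential
$u(t)=U(x)$ with $U\in C^\infty[1,\infty)$. Every point of $M$ is
$SO(3,\mathbb R)$-equivalent to
$Z=(\cosh\frac t2,\sqrt{-1}\sinh\frac t2,0)$. The tangent space there has
the basis
\[
e_1=(-\sqrt{-1}\sinh\tfrac t2,\cosh\tfrac t2,0),\qquad e_2=(0,0,1),
\]
on which the invariant holomorphic volume form $\det(Z,\cdot,\cdot)$ equals
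$1$. The basis is orthogonal, with $|e_1|^2=\cosh t$,
$|\partial x(e_1)|=\sinh t$ and $\partial x(e_2)=0$. Hence $\ddb u$ is
diagonal, with entries
\[
U'\cosh t+U''\sinh^2t=u''\qquad\text{and}\qquad U'=u'/\sinh t .
\]
Suppose that $U'>0$ and that, for a constant $\kappa>0$,
\begin{equation}\label{ode}
u'u''=\kappa e^{-u}\sinh t .
\end{equation}
Then the determinant is $\kappa e^{-u}$. So $\eta=\ddb u$ is a K\"ahler
metric with $Ric(\eta)=\eta$, and it descends to $\cP^2\setminus D$.

\begin{lem}\label{shoot}
For every $a\in(3/2,3)$ there is a solution of \eqref{ode} as above, for
some $\kappa>0$, such that $u'(t)\to a$ as $t\to\infty$.
\end{lem}
\begin{proof}
For $\kappa>0$ consider the Volterra equation
\begin{equation}\label{volterra}
U'(x)=\Big(\frac{2\kappa}{x+1}\int_0^1e^{-U(1+\tau(x-1))}d\tau\Big)^{1/2},
\qquad U(1)=0 .
\end{equation}
On functions $U\ge0$ the right side is $\sqrt\kappa$-Lipschitz for the sup
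norm on $[1,x]$, by the triangle inequality in $L^2(d\tau)$. Picard
iteration gives a unique solution on $[1,\infty)$, which depends
continuously on $\kappa$. It has $U'>0$. It is smooth, since the right side
is $C^k$ whenever $U$ is. In terms of $t$, \eqref{volterra} reads
$u'(t)^2=2\kappa\int_0^te^{-u(\tau)}\sinh\tau\,d\tau$, which gives
\eqref{ode}.

By \eqref{ode}, $u'$ is increasing and
\[
\frac{d}{dt}\Big(\frac{u'^3}3-\frac{u'^2}2+\kappa e^{-u}\sinh t\Big)
=\kappa e^{-u}(\cosh t-\sinh t)=\kappa e^{-u-t}.
\]
The bracket vanishes at $t=0$, and since $u\ge0$ it increases to a limit at
most $\kappa$. So $u'$ has a finite limit $a(\kappa)>0$. Then
$\kappa e^{-u}\sinh t=(u'^2/2)'$ also has a limit. This limit is zero
because the function is integrable. Therefore
\begin{equation}\label{slope}
\frac{a(\kappa)^2}3\Big(a(\kappa)-\frac32\Big)
=\kappa\int_0^\infty e^{-u-t}dt\ \in\ (0,\kappa].
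\end{equation}
It follows that $a(\kappa)>3/2$, and that $a(\kappa)\to3/2$ as
$\kappa\to0$. The integral is continuous in $\kappa$ by dominated
convergence, and the cubic is strictly increasing on $[3/2,\infty)$. So
$a(\kappa)$ is continuous. For $\kappa=9$ the solution is $U=3\log x$, so
$a(9)=3$. The intermediate value theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{conic}}

Let $1/4<\beta<1$, and take $u$ from Lemma \ref{shoot} with $a=1+2\beta$.
Since $a>1$, \eqref{ode} shows that $u''$ decays exponentially. Hence
$u-at$ is bounded. By \eqref{ode} again, $u''$ is comparable to
$e^{-2\beta t}$ for large $t$.

On $\cP^2$ we have $x=|Z|^2/|Q(Z)|$. The function $x^{-2}$ is smooth and
vanishes on $D$, and
\[
t=\log x+\log\big(1+\sqrt{1-x^{-2}}\big).
\]
Off $D$ we have $\ddb\log x=\omega_{FS}:=\ddb\log|Z|^2$. So near a point of
$D=\{z_1=0\}$ the function $t+\log|z_1|$ is smooth, and $\ddb t$ extends to
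a smooth form whose restriction to $D$ is $\omega_{FS}|_D>0$. Put
$\xi=-2z_1\partial t=dz_1+O(|z_1|)$. Then
\[
\eta=\frac{u''}{4|z_1|^2}\sqrt{-1}\,\xi\wedge\bar\xi+u'\,\ddb t .
\]
In the coframe $(\xi,dz_2)$, the diagonal entries of $\eta$ are comparable
to $|z_1|^{2\beta-2}$ and to $1$, and the off-diagonal entries are bounded.
As $|z_1|^{2\beta-2}\to\infty$, the metric $\eta$ is quasi-isometric near
$D$ to $|z_1|^{2\beta-2}|\xi|^2+|dz_2|^2$. This in turn is quasi-isometric
to the model metric, because $|z_1|^{\beta-1}(\xi-dz_1)\to0$.

Finally,
\[
\omega_\beta:=\frac3a\,\eta=3\omega_{FS}+\frac3a\,\ddb(u-a\log x)
\]
has a bounded potential, and $3\omega_{FS}\in2\pi c_1(\cP^2)$. So
$\omega_\beta$ is a conical K\"ahler metric of angle $2\pi\beta$. Off $D$
it satisfies $Ric(\omega_\beta)=\frac a3\omega_\beta=r\omega_\beta$. As
observed after \eqref{MA}, this implies \eqref{KE}.\qed

\end{document}
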